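# Discriminants of endomorphism rings of reductions of Drinfeld modules of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cojocaru and Papikian proved that the discriminant $\Delta_p$ of the endomorphism ring of the reduction of a non-CM rank 2 Drinfeld module over $\mathbb F_q(T)$, $q$ odd, satisfies $|\Delta_p|\ge(\log|p|)^{1-o(1)}$. We obtain the exponent $2$ in every rank $r$, with explicit logarithmic factors. (When the characteristic divides $r$, the discriminant is replaced by a squared covolume.) In rank 2 the underlying estimate is sharp. In rank $r\ge3$ a different method gives an exponent that tends to $2(r-1)$ as $q\to\infty$.

## 1. Introduction

Let $A=\mathbb F_q[T]$ and $F=\mathbb F_q(T)$, and let $|x|=q^{\deg x}$ be the absolute value on $\mathbb C_\infty$ with $|T|=q$. Let $\psi$ be a Drinfeld module of rank $r\ge2$ over $F$:
$$\psi_T=T+g_1\tau+\dots+g_r\tau^r .$$
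Throughout, $p$ is a monic prime at which all $g_i$ are integral and $g_r$ is a unit. Let $\mathcal E_p=\operatorname{End}_{A/p}(\psi\bmod p)$, and let $\Delta_p$ be its discriminant. Let $e_p$ be the exponent of $A/p$, viewed as an $A$-module through $\psi$.

### Previous results

For $r=2$, $q$ odd and $\operatorname{End}_{\bar F}\psi=A$, Cojocaru and Papikian [CP22] proved
$$|\Delta_p|\gg_\psi\frac{\log|p|}{(\log\log|p|)^2},\qquad |e_p|\gg_\psi|p|^{1/2}\frac{(\log|p|)^{1/2}}{\log\log|p|}.\tag{1}$$
They followed Schoof's argument for elliptic curves [Sc]. To my knowledge, these are the best published bounds valid for all $p$.

Under the same hypotheses, one can insert the estimate $h(j)\ll_\varepsilon|\Delta|^\varepsilon$ for heights of singular moduli ([BNS]; see also [We]) into their argument. This gives $|\Delta_p|\gg(\log|p|)^{2-\varepsilon}$, which I regard as implicit in the literature. In higher rank, Garai and Papikian [GP] showed that the index of $\mathcal E_p$ in the maximal order is unbounded. I know of no quantitative lower bound there that holds for all $p$.

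### New results

Every $A$-lattice $\Lambda\subset\mathbb C_\infty$ of rank $r$ has a *reduced basis*: a basis with $|\omega_1|\le\dots\le|\omega_r|$ and $|\sum a_i\omega_i|=\max|a_i\omega_i|$ for all $a_i\in F_\infty$. Its covolume is $V(\Lambda)=\prod|\omega_i|$. The order $\mathcal E_p$ embeds in $\mathbb C_\infty$ as a lattice, and we put $D_p=V(\mathcal E_p)^2$. By §2,
$$D_p=|\Delta_p|\qquad\text{whenever }\gcd(q,r)=1 .$$

**Theorem A.** *Let $q$ and $r\ge2$ be arbitrary, and suppose that $\operatorname{End}_{\bar F}\psi$ has $A$-rank less than $r$. For all $p$ of sufficiently large degree,*
$$D_p\gg_\psi\frac{(\log|p|)^2}{(\log\log|p|)^2\,(\log\log\log|p|)^{2r-2}} .$$
*If $r=2$, then for every imaginary quadratic order $\mathcal O$, with $V(\mathcal O)=q^\gamma$,*
$$\sum_{p:\ \mathcal E_p\cong\mathcal O}\deg p\ \ll_\psi\ q^\gamma(\gamma+2)\log(\gamma+2).\tag{2}$$

The proof takes a norm from a field whose degree can be about $D_p^{1/2}$, so it cannot give an exponent above $2$. The next theorem passes this barrier.

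**Theorem B.** *Let $r\ge3$, $\gcd(q,r)=1$ and $\operatorname{End}_{\bar F}\psi=A$. Then*
$$|\Delta_p|\gg_{\psi,\kappa}(\log|p|)^\kappa\qquad\text{for every}\quad\kappa<\kappa(r,q):=\Big(\frac1{2(r-1)}+\frac{r^2}{\log_2q}\Big)^{-1}.$$

We have $\kappa(r,q)>2$ for $q>16^{r^2}$, and $\kappa(r,q)\to2(r-1)$ as $q\to\infty$. The threshold is not optimized. For small $q$, Theorem A is the stronger statement.

**Theorem C.** *Let $q\ge5$ be odd and let $\psi_T=T(1-\tau)^2$. Then $\operatorname{End}_{\bar F}\psi=A$. If $\Delta$ is monic and squarefree of degree $2g+1$, and $h=\#\operatorname{Pic}A[\sqrt\Delta]$, then as $g\to\infty$,*
$$\sum_{p:\ \mathcal E_p\cong A[\sqrt\Delta]}\deg p\ \ge\ \Big(\frac{q-3}2-o(1)\Big)hg .$$
*For every large $g$ there is such a $\Delta$ for which the sum is $\gg q^gg\log g$. Hence (2) is sharp up to the constant.*

Theorem C concerns the sum in (2). It does not show that the bound for an individual prime is optimal.

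**Corollary D.** *One has $|e_p|\ge|p|^{1/r}D_p^{1/(r(r-1))}$. In particular, for $r=2$, any $q$, $\operatorname{End}_{\bar F}\psi=A$ and $\deg p$ large,*
$$|e_p|\gg_\psi|p|^{1/2}\,\frac{\log|p|}{\log\log|p|\cdot\log\log\log|p|}.$$

All implied constants may depend on $q$ and $r$.

## 2. Preliminaries

We use the standard theory of Drinfeld modules [Go, Pa]. Put $k=\overline{\mathbb F}_q$.

**Covolumes.** Let $K\subset\mathbb C_\infty$ be an imaginary extension of $F$ of degree $r$, so that $K_\infty=K\otimes_FF_\infty$ is a field. For a lattice $\Lambda\subset K$, the number $V(\Lambda)$ is the norm of a generator of $\bigwedge^r\Lambda$ in $\bigwedge^rK_\infty$. Hence $V(\Lambda')=[\Lambda:\Lambda']V(\Lambda)$ for $\Lambda'\subset\Lambda$, and $V(\Lambda)\le\prod|x_i|$ for any basis $(x_i)$ of $\Lambda$. Nonzero elements of an order have absolute value at least $1$.

If $\gcd(q,r)=1$, then $V(\mathcal O)^2=|\operatorname{disc}\mathcal O|$ for every order $\mathcal O\subset K$. Indeed, the ratio $|\det\operatorname{Tr}(\omega_i\omega_j)|/\prod|\omega_i|^2$ is the same for all orthogonal bases of $K_\infty$. Take the integral basis $\zeta_a\varpi^b$, with $1\le a\le f$ and $0\le b<e$, formed from a uniformizer and lifts of a residue basis. Since the ramification is tame, numerator and denominator both equal $q^{-f(e-1)}$.

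**Reductions.** Let $d=\deg p$ and $\pi=\tau^d$. We use the following facts ([Pa, Ch. 4], [GP]).

- The field $K=F(\pi)$ is imaginary of degree $r$, and $N_{K/F}(\pi)\in\mathbb F_q^\times p$.
- The ring $\mathcal E_p$ is an order in $K$. It is the commutant of $\pi$ in $\operatorname{End}_k(\psi\bmod p)$.
- For $u\in\mathcal E_p$ one has $\deg_\tau u=r\deg u$.

*Proof of Corollary D, given Theorem A.* The module $A/p$ is the kernel of the separable endomorphism $\pi-1$. So $e_p=\beta(\pi-1)$ with $\beta\in\mathcal E_p$. Then $F(\beta)=K$ and $|\beta|=|e_p|\,|p|^{-1/r}$. Finally, $V(\mathcal E_p)\le V(A[\beta])\le|\beta|^{r(r-1)/2}$. ∎

## 3. Proof of Theorem A

As in [Sc, CP22], we compare $\psi$ with a CM lift of its reduction. We estimate the conjugates of the lift on average, in a way that allows non-invertible ideals and inseparable fields.

By [Pot], there are finitely many isomorphism invariants $J_1,\dots,J_n$, each of the form $g_1^{n_1}\cdots g_{r-1}^{n_{r-1}}/g_r^{n_r}$ with all $n_i\ge0$, that separate the isomorphism classes of rank $r$ modules over $\mathbb C_\infty$. Write $J=(J_1,\dots,J_n)$.

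For a lattice $\Lambda$ with reduced basis $(\omega_i)$, let $\Psi^\Lambda$ be the associated Drinfeld module, and put
$$s(\Lambda)=\prod_i|\omega_r/\omega_i|\ \ge1 .$$
This is invariant under scaling.

**Lemma 3.1.** *For each $i$, $\deg J_i(\Psi^\Lambda)\le C\,s(\Lambda)$, where $C=C(q,r)$.*

*Proof.* Scale so that $|\omega_1|=1$. The nonzero roots of $\Psi^\Lambda_T$ are
$$\xi=w\prod_{0\ne\lambda\in\Lambda}(1-w/\lambda),\qquad 0\ne w=\sum_i c_i\omega_i/T,\quad c_i\in\mathbb F_q .$$
Orthogonality gives $|w-\lambda|=\max(|w|,|\lambda|)$. With $\nu(v)=\#\{\lambda\in\Lambda:\deg\lambda\le v\}$, it follows that
$$-1\le\deg\xi\le\int_0^{\deg\omega_r}\nu(v)\,dv .$$
In this range,
$$\nu(v)\le q^{v+1}\prod_{i\ge2}q|\omega_r/\omega_i|=q^{r}s(\Lambda)\,q^v/|\omega_r| .$$
So the integral is $O(s(\Lambda))$. Since $\Psi_T^\Lambda(X)=TX\prod_\xi(1-X/\xi)$, every coefficient has degree at most $q^r$, and the leading coefficient has degree at least $-O(s(\Lambda))$. ∎

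In the next two lemmas, $\mathcal O$ is an order in an imaginary field $K$ of degree $r$, and $V(\mathcal O)=q^\gamma$. The letter $\mathfrak m$ denotes a maximal ideal of $\mathcal O$, and $N\mathfrak m=\#(\mathcal O/\mathfrak m)$.

**Lemma 3.2.** *For every fractional ideal $\Lambda$ of $\mathcal O$, invertible or not,*
$$\sum_{[\mathfrak a]\in\operatorname{Pic}\mathcal O}s(\mathfrak a\Lambda)\le q^\gamma\prod_{N\mathfrak m\le q^\gamma}(1-1/N\mathfrak m)^{-1}.$$

*Proof.* Fix a nonzero linear form $\ell:K\to F$, with operator norm $c$ on $K_\infty$. Take duals with respect to the pairing $\ell(xy)$. The form $y\mapsto\ell(xy)$ has norm $c|x|$. Thus the dual of a reduced basis is orthogonal, with $|\omega_i^*|=1/(c|\omega_i|)$. Consequently
$$s(\Lambda)=V(\Lambda^*)\big/\min_{0\ne x\in\Lambda^*}|x|^r .$$

Put $I=\Lambda^*$. In each class choose $\mathfrak a$ so that $1$ is a shortest nonzero vector of $(\mathfrak a\Lambda)^*=\mathfrak a^{-1}I$. Then $\mathfrak a\subset I$ and
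$$1\le s(\mathfrak a\Lambda)=V(\mathfrak a^{-1}I)=q^\gamma/[I:\mathfrak a].$$
In particular, the completions $\mathfrak a_{\mathfrak m}$ and $I_{\mathfrak m}$ coincide when $N\mathfrak m>q^\gamma$. The sum is therefore at most
$$q^\gamma\prod_{N\mathfrak m\le q^\gamma}\ \sum_{x\mathcal O_{\mathfrak m}\subset I_{\mathfrak m}}[I_{\mathfrak m}:x\mathcal O_{\mathfrak m}]^{-1},$$
where the inner sum runs over principal submodules of finite index.

Give $I_{\mathfrak m}$ Haar measure $1$. The sets $x\mathcal O_{\mathfrak m}^\times$ are disjoint, and each has measure $(1-1/N\mathfrak m)/[I_{\mathfrak m}:x\mathcal O_{\mathfrak m}]$. So the inner sum is at most $(1-1/N\mathfrak m)^{-1}$. ∎

**Lemma 3.3.** $\displaystyle\prod_{N\mathfrak m\le q^\gamma}(1-1/N\mathfrak m)^{-1}\ll(\gamma+2)\log^{r-1}(\gamma+2)$.

*Proof.* We may assume that $\gamma$ is large. Put $y=2\log_q\gamma$. At most $r$ ideals $\mathfrak m$ lie over each prime of $A$. By Mertens' estimate in $A$, the ideals with $N\mathfrak m\le q^y$ contribute $O(y^r)$.

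Let $\tilde{\mathcal O}$ be the maximal order. Since $[\tilde{\mathcal O}:\mathcal O]\le q^\gamma$, at most $\gamma$ ideals $\mathfrak m$ are singular. Those among them with $N\mathfrak m>q^y$ contribute $O(1)$.

The remaining ideals are places of $K$. Let $K$ have constant field $\mathbb F_{q^c}$ and genus $g_K$. For large integers $v$, a reduced basis and Riemann–Roch give
$$rv-\gamma\le\dim_{\mathbb F_q}\{x\in\mathcal O:\deg x\le v\}\le rv+c(1-g_K).$$
So $g_K\le\gamma+1$. There are no places of norm $q^v$ unless $c\mid v$. In that case, Weil's theorem bounds their number by $\frac cv(q^v+1+2g_Kq^{v/2})$. The sum of $1/N\mathfrak m$ over places with $q^y<N\mathfrak m\le q^\gamma$ is thus at most $\log(\gamma/y)+O(1)$. These places contribute $O(\gamma/y)$. ∎

The next lemma is a form of the Deuring lifting theorem of [CP15].

**Lemma 3.4.** *Let $\mathcal O=\mathcal E_p$. The ideal $\mathfrak P=\pi\mathcal O$ is maximal, and $\mathcal O$ is regular at $\mathfrak P$. Let $W=k[[\pi]]$ be the completed maximal unramified extension of $\mathcal O_{\mathfrak P}$. Then $\psi\bmod p$ lifts to a Drinfeld module $\Psi$ over $W$, together with its $\mathcal O$-action, in such a way that each $a\in\mathcal O$ has constant term $a$.*

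*Proof.* The ring $\mathcal O/\pi\mathcal O$ has $|p|$ elements and surjects onto $A/p$ by the constant term map. So $\mathfrak P$ is maximal, and it is the kernel of that map. Since $\mathfrak P$ is principal, $\mathcal O$ is regular there. Hence the conductor $\mathfrak c$ of $\mathcal O$ in $\tilde{\mathcal O}$ contains an element $c\notin\mathfrak P$. This element is a separable endomorphism.

Let $f$ generate the left ideal $k\{\tau\}\mathfrak c$, and write $c=f'f$. Since $\mathfrak c\tilde{\mathcal O}=\mathfrak c$, the formula $\phi'_a=faf^{-1}$ defines a rank one Drinfeld $\tilde{\mathcal O}$-module over $k$. The map $f':\phi'\to\psi\bmod p$ is a separable $\mathcal O$-linear isogeny with kernel in $\phi'[c]$.

By smoothness of the moduli of Drinfeld modules [Dr, §§4–5], $\phi'$ lifts to a Drinfeld $\tilde{\mathcal O}$-module $\Psi'$ over $W$. Since $\Psi'[c]$ is étale, $\ker f'$ lifts to an $\mathcal O$-submodule of $\Psi'[c](W)$. Take $\Psi$ to be the quotient of $\Psi'$ by this submodule. ∎

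*Proof of Theorem A.* Let $\mathcal O$ and $\Psi$ be as in Lemma 3.4. Embed a finitely generated field of definition of $\Psi$ into $\mathbb C_\infty$ over $K$. Then $\Psi\cong\Psi^\Lambda$ for a fractional $\mathcal O$-ideal $\Lambda$.

A conjugate of $\Psi$ under $\operatorname{Aut}(\mathbb C_\infty/K)$ has Tate modules $\mathcal O$-isomorphic to those of $\Psi$. Its lattice is therefore locally isomorphic to $\Lambda$, hence homothetic to $\mathfrak a\Lambda$ with $\mathfrak a$ invertible. So all conjugates of $J(\Psi)$ lie in the finite set
$$Z=\{J(\Psi^{\mathfrak a\Lambda}):[\mathfrak a]\in\operatorname{Pic}\mathcal O\}.$$
Thus $K_1=K(J(\Psi))$ is finite over $K$. It is separable over $K$ because it lies in $k((\pi))$. The $J_i(\Psi)$ are integral over $A$, since CM modules have potentially good reduction at every finite place.

Fix a common denominator $b\in A$ of the $J_i(\psi)$. By hypothesis $\psi\not\cong\Psi$, so $\alpha=b\,(J_i(\Psi)-J_i(\psi))$ is nonzero for some $i$. This element is integral and lies in a prime above $p$. Hence $p$ divides the nonzero polynomial $N_{K_1/F}(\alpha)$. Summing over the $K$-embeddings $\iota:K_1\to\mathbb C_\infty$ and using Lemmas 3.1–3.3, we get
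$$\deg p\le\deg N_{K_1/F}(\alpha)=r\sum_\iota\deg\iota(\alpha)\ll_\psi\sum_{[\mathfrak a]}s(\mathfrak a\Lambda)\ll q^\gamma(\gamma+2)\log^{r-1}(\gamma+2).\tag{3}$$
If $q^\gamma\ge d=\deg p$, the first assertion is clear. Otherwise $\gamma\le\log_qd$, and (3) gives
$$q^\gamma\gg_\psi\frac{d}{\log d\,(\log\log d)^{r-1}} .$$
Squaring proves the first assertion.

Now let $r=2$ and fix $\mathcal O$. For each $p$ with $\mathcal E_p\cong\mathcal O$, the ring $\operatorname{End}\Psi$ reduces injectively into the commutant of $\pi$. So $\operatorname{End}\Psi=\mathcal O$. Proper ideals of quadratic orders are invertible, so $Z$ does not depend on $p$.

Choose the index $i$ once for each Galois orbit in $Z$. All primes whose lifts lie in a given orbit then divide the same nonzero norm. The degree of this norm is bounded as in (3), using only the classes $[\mathfrak a]$ belonging to that orbit. Summing over the orbits gives (2). ∎

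## 4. Proof of Theorem B

We represent endomorphisms by polynomial matrices. We show that some nonscalar endomorphism becomes rigid once it is required to preserve the image of $\tau^m$, where $m$ is about $\deg\Delta_p/(2(r-1))$. Bézout's theorem then bounds the number of roots of $p$.

Write $\mathcal O=\mathcal E_p$, $K=F(\pi)$ and $d=\deg p$. The extension $K/F$ is separable. Put
$$G=\lceil\tfrac12\deg\Delta_p\rceil+r,\qquad m=\Big\lfloor\frac{G+r^22^{r^2}}{r-1}\Big\rfloor+1 .$$
For $q<r$ the theorem follows from Theorem A, so assume $q\ge r$. We shall prove
$$d\ll_\psi G^3\,q^m\,4^{r^2G}.\tag{4}$$
The right side is $\ll G^3|\Delta_p|^{1/\kappa(r,q)}$, so (4) implies the theorem. We may assume $d>\max(m,r^2G)$. In particular, $p\nmid\Delta_p$.

### 4.1. Matrices

We use Anderson's motive [An]. Let $z$ be an element of a field $\Omega\supset\mathbb F_q$ at which all $g_i$ are defined and $g_r\ne0$. Make $\Omega\{\tau\}$ an $\Omega[t]$-module by letting $t$ act as right multiplication by $z+\sum g_i(z)\tau^i$. This module is free with basis $1,\tau,\dots,\tau^{r-1}$, and
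$$\deg_\tau\sum_{j<r}f_j(t)\cdot\tau^j=\max_j\,(r\deg f_j+j).\tag{5}$$

Let $\sigma$ fix $t$ and raise coefficients to the $q$-th power. Left multiplication by $\tau$ acts on column vectors as $v\mapsto\Phi(z)v^\sigma$. Here $\Phi(z)$ is the companion matrix with last column
$$g_r(z)^{-1}\big(t-z,\,-g_1(z),\dots,-g_{r-1}(z)\big)^{\mathsf T}.$$
Its determinant is a nonzero constant times $t-z$, and its inverse is regular at $t=\infty$. Put
$$\Phi_i(z)=\Phi(z)\Phi(z^q)\cdots\Phi(z^{q^{i-1}}).$$

Right multiplication identifies the endomorphisms of the specialized Drinfeld module with the matrices $U\in\operatorname{Mat}_r(\Omega[t])$ satisfying
$$U\Phi(z)=\Phi(z)U^\sigma .\tag{6}$$
An element $a\in A$ corresponds to the scalar $a(t)$.

Let $\theta\in k$ be a root of $p$. Put $\theta_i=\theta^{q^i}$, $\Phi=\Phi(\theta)$ and $\Phi_i=\Phi_i(\theta)$. Identify $F$ with $\mathbb F_q(t)$, and view $K$ inside $E=\operatorname{Mat}_r(k(t))$. Formula (5) has two consequences.

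- The matrix of $u\in\mathcal O$ has entries of degree at most $\lceil\deg u\rceil$.
- If $r\mid i$, then $t^{-i/r}\Phi_i$ is regular and invertible at $\infty$: its value there is triangular with nonzero diagonal.

The matrix of $\pi$ is $\Phi_d$. By (6), its characteristic polynomial lies in $F[X]$, so it is the minimal polynomial of $\pi$. Thus $K_k:=k(t)[\pi]$ is an étale algebra of dimension $r$, and $k(t)^r$ is free of rank one over it.

### 4.2. A rigid subfield

Let $R_x$ be the local ring of $\mathbb P^1_k$ at $x$. Let $\mathcal M_0$ be the trivial bundle of $r\times r$ matrices, with generic fibre $E$. Let $\mathcal M\subset\mathcal M_0$ be the sheaf of algebras whose stalk at a finite point $x$ is the stabilizer of both $R_x^r$ and $\Phi_mR_x^r$, and which equals $\mathcal M_0$ at $\infty$. The extra condition is to preserve a hyperplane in the fibre at each of $\theta_0,\dots,\theta_{m-1}$. Hence
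$$\deg\mathcal M=-(r-1)m .$$

Put $\mathcal K=K_k\cap\mathcal M$. By (6), elements of $\mathcal O$ are sections of $\mathcal M$ over $\mathbb A^1$. A reduced basis $(\omega_i)$ of $\mathcal O$ gives an injection $\bigoplus_i\mathcal O_{\mathbb P^1}(-\lceil\deg\omega_i\rceil)\to\mathcal K$. Since $\sum\deg\omega_i=\frac12\deg\Delta_p$, we get
$$\deg\mathcal K\ge-G.\tag{7}$$

**Proposition 4.1.** *There is a field $K'$ with $F\subsetneq K'\subset K$ whose centralizer $S$ in $E$ satisfies*
$$H^0\big(\mathbb P^1,\ \mathcal M/(S\cap\mathcal M)\big)=0 .$$

The proof uses a gap in the Harder–Narasimhan filtration, a device familiar from Drinfeld's theory of shtukas.

*Proof.* **Step 1: a gap.** Split $\mathcal Q=\mathcal M/\mathcal K$ into $r^2-r$ line bundles. The intervals $[2b,b)$ for $b=-2,-4,\dots,-2^{r^2}$ are disjoint. So we can fix such a $b$ for which no summand has degree in $[2b,b)$.

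Let $\mathcal Q^+$ be the sum of the summands of degree at least $b$. This subbundle does not depend on the splitting. All summands of $\mathcal Q^-=\mathcal Q/\mathcal Q^+$ have degree less than $2b$, so $H^0(\mathcal Q^-)=0$.

Let $\mathcal S\subset\mathcal M$ be the preimage of $\mathcal Q^+$, and let $S\supset K_k$ be its generic fibre. Then $\mathcal S=S\cap\mathcal M$ and $\mathcal M/\mathcal S=\mathcal Q^-$. By (7),
$$\deg\mathcal Q\le G-(r-1)m<-r^22^{r^2}.$$
Hence $\mathcal Q^+\ne\mathcal Q$, that is, $S\ne E$. It remains to show that $S$ is the centralizer of an intermediate field of $K/F$.

**Step 2: stability under Frobenius.** Put $\mathsf F(B)=\Phi B^\sigma\Phi^{-1}$. This semilinear automorphism of $E$ fixes $K$ pointwise.

Let $x$ be finite, $B\in\mathcal M_x$ and $x'=x^q$. Then $\mathsf F(B)$ preserves $\Phi R_{x'}^r$ and $\Phi_{m+1}R_{x'}^r$.

- If $x'\ne\theta$, the first lattice is $R_{x'}^r$, and $\Phi_mR_{x'}^r$ equals one of the two. So $\mathsf F(B)\in\mathcal M_{x'}$.
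- If $x'=\theta$, then $\Phi_mR_{x'}^r=\Phi R_{x'}^r\supset(t-\theta)R_{x'}^r$. So $(t-\theta)\mathsf F(B)\in\mathcal M_{x'}$.

At $\infty$, the map $\mathsf F$ increases pole orders by at most one. Thus $(t-\theta)\mathsf F$ induces a morphism $\sigma^*\mathcal Q\to\mathcal Q(2)$. Twisting by $\sigma$ preserves splitting types, and $2b+2\le b$. So the induced map $\sigma^*\mathcal Q^+\to\mathcal Q^-(2)$ is zero. This proves $\mathsf F(S)=S$.

Both $\mathcal M$ and $\mathcal K$ are invariant under $\sigma^d$, hence so is $S$. Since $\mathsf F^d(B)=\pi B^{\sigma^d}\pi^{-1}$, we also have $\pi S\pi^{-1}=S$.

**Step 3: $S$ is a $K_k$-bimodule.** Let $\pi_1,\dots,\pi_r$ be the conjugates of $\pi$. The prime $p$ is unramified in the Galois closure of $K$. At any prime above $p$, the valuations of the $\pi_a$ are therefore nonnegative integers with sum $1$. By Galois transitivity, each $\pi_a$ is the unique nonunit at some such prime. Hence the ratios $\pi_a/\pi_c$ with $a\ne c$ are pairwise distinct and different from $1$.

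Diagonalize $\pi$ over $\bar F\supset k(t)$. The eigenspaces of conjugation by $\pi$ are the diagonal algebra $K_k\otimes_{k(t)}\bar F$ and the lines spanned by the matrix units $E_{ac}$, $a\ne c$. Therefore
$$S\otimes_{k(t)}\bar F=\bigoplus_{(a,c)\in\mathcal R}\bar F E_{ac}$$
for a reflexive relation $\mathcal R$ on $\{1,\dots,r\}$. In particular, $S$ is a $K_k$-bimodule.

Conjugation by $\pi$ commutes with $\mathsf F$, so its characteristic polynomial on $S$ lies in $F[X]$. Thus $\mathcal R$ is invariant under $\operatorname{Gal}(F^{\rm sep}/F)$.

**Step 4: $S$ is a centralizer.** By Step 3, multiplication $\mathcal S\otimes\mathcal S\to\mathcal M/\mathcal S$ factors through a map $\mathcal Q^+\otimes\mathcal Q^+\to\mathcal Q^-$. This map is zero by the choice of $b$. So $S$ is an algebra, and $\mathcal R$ is transitive.

By Galois transitivity, the sets $\mathcal R(a)=\{c:(a,c)\in\mathcal R\}$ all have the same size. If $c\in\mathcal R(a)$, then $\mathcal R(c)\subset\mathcal R(a)$, so the two sets are equal. Thus $\mathcal R$ is a Galois-invariant equivalence relation on the embeddings of $K$. By Galois theory, it is the relation of agreeing on some intermediate field $K'$. Then $S$ is the centralizer of $K'$, and $K'\ne F$ because $S\ne E$. ∎

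We next choose a small generator of $K'$. Let $\mathcal O'=\mathcal O\cap K'$. Its index ideal in the maximal order of $K'$ divides that of $\mathcal O$ in $\tilde{\mathcal O}$. Also, the discriminant of $K'$ divides that of $K$. Hence $\operatorname{disc}\mathcal O'$ divides $\Delta_p$. By §2, the elements of a reduced basis of $\mathcal O'$ have degree at most $G$.

A vector space over $\mathbb F_q$ is not a union of fewer than $q$ proper subspaces. Since $K'$ has fewer than $r\le q$ nonidentity embeddings, some $\mathbb F_q$-linear combination $u$ of this basis generates $K'$.

Let $U$ be the matrix of $u$. It is nonscalar, has degree at most $G$, and has centralizer $S$. Let $\delta\in\mathbb F_q[t]\setminus\{0\}$ be the discriminant of the minimal polynomial of $u$. Then $\deg\delta\le r^2G<d$, so $p\nmid\delta$.

### 4.3. Conjugating matrices of small degree

Let $\mathcal P$ be the space of matrices in $\operatorname{Mat}_r(k[t])$ of degree at most $G$. Call $X\in\mathcal P$ *admissible* if its coefficient of $t^G$ is invertible and $X(x)$ is invertible at every zero $x$ of $\delta$. Put
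$$L_i=\{X\in\mathcal P:\ UX=XU^{\sigma^i}\}.$$

**Lemma 4.2.** *If $r\mid i$, then $L_i$ contains an admissible matrix.*

*Proof.* For each $x\in\mathbb P^1$ there is $y_x\in K_k^\times$ with $y_x^{-1}\Phi_i\in\operatorname{GL}_r(R_x)$. At $\infty$, take $y_x=t^{i/r}$. At finite points that are not roots of $p$, take $y_x=1$.

At a root of $p$, the ring $\mathcal O\otimes_AR_x$ is finite étale over $R_x$, hence a product of principal ideal domains. Both $R_x^r$ and $\Phi_iR_x^r$ are then free of rank one over it. So they differ by an element $y_x\in K_k^\times$.

Put $\mathcal K_0=K_k\cap\mathcal M_0$ and $\mathcal L=K_k\Phi_i\cap\mathcal M_0$. Then $\mathcal L_x=\mathcal K_{0,x}\,y_x^{-1}\Phi_i$. So every fibre of $\mathcal L$ contains an invertible matrix, and
$$\deg\mathcal L=\deg\mathcal K_0+\sum_x\operatorname{ord}_x\det y_x=\deg\mathcal K_0+\sum_x\operatorname{ord}_x\det\Phi_i=\deg\mathcal K_0\ge-G .$$
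Since $\mathcal L$ is a subbundle of a trivial bundle, all its summands have degree at most $0$. Hence all have degree at least $-G$, and $\mathcal L(G\cdot\infty)$ is globally generated. A general global section is therefore admissible. It lies in $L_i$ because $U\Phi_i=\Phi_iU^{\sigma^i}$. ∎

### 4.4. Counting

Consider the following equations in $(z,X,Y)\in\mathbb A^1\times\mathcal P^2=\mathbb A^1\times\mathbb A^N$, where $N=2r^2(G+1)$.

- **(a)** $UX=XY$.
- **(b)** $\operatorname{adj}(\Phi_m(z))\,Y\,\Phi_m(z)$ vanishes at $t=z^{q^j}$ for $0\le j<m$.
- **(c)** $Y\Phi(z)=\Phi(z)Y^\sigma$.

To make them polynomial, multiply $\Phi(z)$ by the least common denominator of its entries. This denominator does not vanish at any $\theta_i$. All the equations then have degree at most $\eta$ in $z$, for some $\eta\ll_\psi Gq^m$. In $(X,Y)$, equations (a) and (b) have degree at most $2$, and (c) has degree at most $q$.

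At $z=\theta_i$, condition (b) says that $Y$ is a section of $\mathcal M^{\sigma^i}$ over $\mathbb A^1$. For every $X\in L_i$, the point $(\theta_i,X,U^{\sigma^i})$ satisfies (a), (b) and (c).

**Lemma 4.3.** *Let $X\in L_i$ be admissible and let $Y=U^{\sigma^i}$. With $z=\theta_i$ fixed, every tangent vector $(\dot X,\dot Y)$ at $(X,Y)$ to the scheme defined by (a) and (b) satisfies $\dot Y=0$ and $\dot X\in L_i$.*

*Proof.* Write $\mathcal M'=\mathcal M^{\sigma^i}$ and $S'=S^{\sigma^i}$, so that $S'$ is the centralizer of $Y$. Put $B=X^{-1}\dot X$. Linearizing (a) gives
$$\dot Y=YB-BY .$$
By (b), $\dot Y$ is a section of $\mathcal M'$ over $\mathbb A^1$. We claim that the class of $B$ in $E/S'$ is a global section of $\mathcal M'/(S'\cap\mathcal M')$.

At $\infty$ and at the zeros of $\delta$, the matrix $B$ is regular because $X$ is admissible. At these points $\mathcal M'=\mathcal M_0$, so the claim holds there.

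At any other point $x$, pass to the completion of $R_x$. By Hensel's lemma, $Y=\sum_a\lambda_a\epsilon_a$, where the differences $\lambda_a-\lambda_c$ for $a\ne c$ are units, and the $\epsilon_a$ are orthogonal idempotents with sum $1$. The $\epsilon_a$ are integral polynomials in $Y$, so they lie in the completed stalk of $\mathcal M'$. Now
$$B=\sum_a\epsilon_aB\epsilon_a+\sum_{a\ne c}\frac{\epsilon_a\dot Y\epsilon_c}{\lambda_a-\lambda_c}.$$
The first sum commutes with $Y$, and the second lies in the completed stalk of $\mathcal M'$. This proves the claim.

Proposition 4.1, conjugated by $\sigma^i$, now gives $B\in S'$. Hence $\dot Y=0$, and the linearization of (a) gives $\dot X\in L_i$. ∎

Among the multiples $i$ of $r$ with $0\le i<d$, choose a set $\mathcal I$ of at least $d/(rN)$ indices for which $L_i$ has the same dimension $n_0$. A general linear map $\mu:\mathcal P\to k^{n_0}$ restricts to an isomorphism on each of these spaces. By Lemma 4.2, for general $c\in k^{n_0}$ the solution $X_i\in L_i$ of

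- **(d)** $\mu(X)=c$

is admissible for every $i\in\mathcal I$. The points $P_i=(\theta_i,X_i,U^{\sigma^i})$ are distinct and satisfy (a)–(d).

By Lemma 4.3, the Jacobian of (a), (b), (d) with respect to $(X,Y)$ has rank $N$ at each $P_i$. Take $N$ general $k$-linear combinations $f_1,\dots,f_N$ of these equations. Near $P_i$ they define a smooth curve, étale over the $z$-line. Let $C_i$ be its irreducible component through $P_i$.

*Equations (a) and (c) cannot both hold identically on $C_i$.* Suppose they did. The function field of $C_i$ is algebraic over $\mathbb F_q(z)$, and $z$ is transcendental. By (c), $Y$ would be an endomorphism of $\psi$ over $\bar F$. Since $\det X\ne0$ on $C_i$, equation (a) shows that $Y=X^{-1}UX$ is nonscalar. This contradicts $\operatorname{End}_{\bar F}\psi=A$.

So a general linear combination $f_0$ of the equations (a) and (c) vanishes identically on no $C_i$. The $P_i$ are then isolated common zeros of $f_0,\dots,f_N$. Here $f_0$ has bidegree at most $(\eta,q)$, and the others have bidegree at most $(\eta,2)$. The multihomogeneous Bézout inequality on $\mathbb P^1\times\mathbb P^N$ gives
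$$\frac d{rN}\le\#\mathcal I\le\eta\,2^N+N\eta\,q\,2^{N-1}.$$
This is (4), and Theorem B follows. ∎

## 5. Proof of Theorem C

The module $\psi_T=T(1-\tau)^2$ has $j$-invariant $j_0=4T^q$. It has no supersingular good primes, by the following argument of Poonen [Poo]. For $p\ne T$, Frobenius acts unipotently on $\psi[T]=\ker(1-\tau)^2$. Its trace is thus $2$ modulo $T$. The trace is nonzero and has degree at most $\frac12\deg p$, so it is prime to $p$. Hence every good reduction is ordinary, and $\psi$ has no CM.

Let $\mathcal O=A[\sqrt\Delta]$ and $K=F(\sqrt\Delta)$. Let $j$ be a singular modulus for $\mathcal O$, and put $H=K(j)$. We use four known facts.

1. The extension $H/K$ is unramified and abelian of degree $h$, and the infinite place splits completely. So $H$ has constant field $\mathbb F_q$, and $2g_H-2=h(2g-2)$.

2. By Hayes' theory [Go, Ch. 7], the CM module has a model with coefficients integral in $H$ and constant leading coefficient. This uses that the infinite place of $K$ has degree one. Thus $j$ is integral, and its order at every finite place is divisible by $q+1$.

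3. The conjugates of $j$ are the values $j((b+\sqrt\Delta)/a)$, indexed by the pairs with $a$ monic, $\deg b<\deg a\le g$ and $a\mid b^2-\Delta$. By Brown [Br, Thm. 2.8.2] (see also [AABP, §2]), this value has degree $\frac{q+1}2q^{g+1-\deg a}$.

4. The CM module has ordinary reduction above $p$ exactly when $p$ splits in $K$. In that case the conjugates of $j$ are distinct modulo each prime above $p$ (Bae–Koo [BK]; see also [BPP]).

**The degree of $j$.** Let $\rho_n$ count the ideals of $\mathcal O$ of norm $q^n$ that are divisible by no prime of $A$. For $n\le g$, this is the number of pairs in fact 3 with $\deg a=n$. Thus $j\in H$ has $\rho_n$ poles of order $(q+1)q^{g+1-n}$ for each $n\le g$.

Let $P(x)$ be the numerator of the zeta function of $K$. Then
$$\sum_n\rho_nx^n=P(x)\frac{1-qx^2}{1-qx},\qquad P(1/q)=hq^{-g},\qquad\log P(x)=\sum_{n\ge1}\frac{c_nx^n}n .$$
Here $c_n$ is the quadratic character sum of $\Delta$ over $\mathbb F_{q^n}$, and $|c_n|\le\min(q^n,2gq^{n/2})$. So $\log P(x)=O(\sqrt g)$ on the complex disc of radius $q^{-3/4}$. Cauchy's formula gives
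$$\rho_nq^{-n}=(1-1/q)P(1/q)+O\big(q^{-n/4}e^{O(\sqrt g)}\big).$$
The main term dominates uniformly for $g^{2/3}\le n\le g$. Hence $\rho_g>0$ for large $g$, and the polar divisor of $j$ has degree at least $(q^2-1-o(1))hg$.

**The points where $j=j_0$.** The function $f=j/j_0\in H$ has degree $\nu\ge(q^2-1-o(1))hg$. Since $\rho_g>0$, it has a pole of order $q(q+1)-2q=q(q-1)$. So $f=f_1^{q'}$ with $f_1$ separable and $q'\mid q$.

As in the Mason–Stothers theorem, the Riemann–Hurwitz formula gives the following count of geometric points:
$$\#f_1^{-1}\{0,1,\infty\}\ge\nu/q'-(2g_H-2).$$
Discard the points above $T=0$ and $T=\infty$, of which there are at most $3h$. Elsewhere $f_1$ has no poles, and its zeros have order divisible by $q+1$. So the number of remaining points where $j=j_0$ is at least
$$\frac\nu{q'}\Big(1-\frac1{q+1}\Big)-2hg-3h\ \ge\ \frac{\nu}{q+1}-2hg-3h\ \ge\ (q-3-o(1))hg .$$

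Each such point lies over a prime $p\ne T$ at which $\psi$ and the CM module have geometrically isomorphic reductions. This reduction is ordinary, so its geometric endomorphism ring is a quadratic order. That order contains the maximal order $\mathcal O$, and it commutes with Frobenius. Hence $\mathcal E_p\cong\mathcal O$.

By fact 4, at most one such point lies above each geometric point of the curve of $K$. So each $p$ accounts for at most $2\deg p$ points. This proves the first inequality.

**Large class numbers.** Let $y=\lfloor\frac12\log_qg\rfloor$. The product $Q$ of all primes of degree at most $y$ has degree $O(\sqrt g)$. By the prime polynomial theorem in progressions, for large $g$ there is a monic prime $\Delta\equiv1\pmod Q$ of degree $2g+1$.

For this $\Delta$ we have $c_n=q^n$ for $n\le y$. The terms with $n>y$ contribute $O(1)$ to $\log P(1/q)$: use $|c_n|\le q^n$ for $n\le4y+4$, and $|c_n|\le2gq^{n/2}$ beyond. Thus $h=q^gP(1/q)\gg q^g\log g$. Since $V(\mathcal O)=q^{g+1/2}$, the resulting lower bound matches (2). ∎
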